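\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\step}{\mathord{\to}}
\newcommand{\steps}{\mathord{\to^*}}
\newcommand{\seqs}{\mathord{\to^\infty}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\lift}[1]{\overline{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\propA}{\mathfrak{A}}
\newcommand{\propP}{\mathfrak{P}}
\newcommand{\propQ}{\mathfrak{Q}}

\title{Compression for Coinductive Rewriting\\ by a Single Absorption Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerda and Saurin characterised compression for infinitary rewriting of
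mixed inductive and coinductive terms by a property $\propQ$, which has one
instance for each countable ordinal. We give a short proof of their theorem,
which also shows that the instance at the ordinal $0$ implies all the others.
The proof rests on one lemma: if compressed rewriting absorbs single steps,
then it absorbs all infinitary rewriting. This lemma is established by a chain
of four inclusions between relations, with no transitivity lemma, no
reordering of steps and no ordinal arithmetic.

The same lemma applies directly to strongly converging sequences of any
length. We thus obtain the theorem for both presentations of infinitary
rewriting, without relying on their equivalence.
\end{abstract}

\section{Introduction}

A program that runs forever may still have a result, of which it reveals
larger and larger parts. Infinitary rewriting treats such results as terms,
which can be rewritten in their turn, so that computations have ordinal
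lengths. The theory was developed for first-order terms \cite{DKP91,KKSV95},
for the $\lambda$-calculus \cite{KKSV97} and for higher-order systems
\cite{KS11}. It also describes cut-elimination in non-wellfounded proofs
\cite{Sau23,CS26}.

\paragraph{The compression property.}
A system enjoys \emph{compression} when whatever it computes in transfinitely
many steps can be computed in at most $\omega$ steps. Each finite part of a
result is then available after a finite time. The classical proofs go by
induction on the length of the sequence, the crucial case being that of
length $\omega+1$ \cite{KKSV95,Terese}.

Cerda and Saurin \cite{CS26} set up a coinductive framework covering terms
and proofs alike, and proved that compression in this framework is equivalent
to a property $\propQ$. Their argument has three layers. They first give rules
for composing infinitary rewritings while tracking ordinal annotations. By a
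transfinite induction with a nested induction on integers, they then deduce
from $\propQ$ a family of properties $\propP_\gamma$, which allow finite
reductions to be moved in front of infinitary ones. A final coinduction builds
the compressed derivation.

\paragraph{Other coinductive proofs.}
The closest earlier argument is due to Czajka \cite[\S~6]{Cza20}, who builds
on Endrullis and Polonsky \cite{EP13} and works with fully coinductive
$\lambda$-terms. He calls a relation \emph{appendable} if a compressed
rewriting followed by one step is again a compressed rewriting, and shows that
this suffices for compression. Here too there are three layers. Compressed
rewriting is shown to be transitive. An auxiliary relation $\to^{2\infty}$,
the infinitary closure of compressed rewriting, is shown to collapse to it
(Lemma~6.3 there). A transfinite induction then handles limit ordinals by
building derivations of $\to^{2\infty}$ (Theorem~6.4 there).

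For left-linear first-order systems, Endrullis, Hansen, Hendriks, Polonsky and
Silva \cite[\S~9]{EHHPS18} give a proof formalised in Coq, through a series of
auxiliary lemmas. We borrow their relational notation, in particular the
lifting of a relation under a constructor.

\paragraph{Contributions and organisation of the paper.}
We replace these layers with one lemma. The idea is to prove, instead of
``every infinitary rewriting can be compressed'', the statement ``every
compressed rewriting \emph{followed by} an infinitary rewriting can be
compressed''. This statement serves unchanged as both the induction hypothesis
and the coinduction invariant, and it needs no preparation.

Section~\ref{sec:setting} recalls the definitions of \cite{CS26}.
Section~\ref{sec:compression} proves their characterisation, and adds that
$\propQ$ is equivalent to Czajka's appendability. It also explains a
convention on $\propP_0$ that is implicit in \cite{CS26} and is needed for the
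theorem to hold. Section~\ref{sec:sequences} applies the same lemma to
strongly converging sequences, and Section~\ref{sec:conclusion} concludes.
No result from the papers cited above is assumed.

\section{Infinitary rewriting: Sequences and derivations}
\label{sec:setting}

This section presents the framework of \cite[\S~2.3]{CS26} in relational
notation. We write $X \then Y$ for the composite ``first $X$, then $Y$'' of
two relations, $X^*$ for the reflexive transitive closure, and $\Id$ for the
identity.

\subsection{Rewriting of many-sorted infinitary terms}

\paragraph{Terms.}
Fix a set $\mathcal S$ of sorts and a family of \emph{construction rules}.
A rule $\rr$ has a finite number $k$ of premises, each declared inductive or
coinductive, and a partial map from $\mathcal S^k$ to $\mathcal S$ giving the
sort of its conclusion. A \emph{term} is a possibly infinite tree built from
these rules, in which each infinite branch passes through infinitely many
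coinductive premises. Every term has a unique decomposition
$\rr(s_1,\dots,s_k)$.

We write $s|_p$ for the subterm of $s$ at position $p$. The \emph{length} of
$p$ is the number of premises on the path from the root to $p$, and its
\emph{depth} is the number of coinductive ones. Terms carry the metric
\[
  \dist(s,t) := \inf\{\, 2^{-d} \mid
  \text{$s$ and $t$ have the same rules at all positions of depth $<d$} \,\}.
\]

\paragraph{Steps and sequences.}
Fix an arbitrary set of pairs of terms, the \emph{root steps}. The relation
$\to$ is the least one containing them and such that $s_i \to s_i'$ implies
$\rr(\dots,s_i,\dots) \to \rr(\dots,s'_i,\dots)$. A step is thus a root step
applied at some position, and its depth is the depth of that position.%
\footnote{As in \cite{CS26}, these definitions take for granted that
$\dist(s,t)=0$ implies $s=t$, and that rewriting an argument of a term yields
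a term (as it does when root steps preserve sorts). These two conventions
serve only in Lemma~\ref{lem:omega}, to turn a derivation into a sequence.
Theorem~\ref{thm:main} does not depend on them.}

\begin{definition}
A sequence of length $\gamma$ consists of terms $(s_\alpha)_{\alpha\le\gamma}$
and, for $\alpha<\gamma$, steps $s_\alpha \to s_{\alpha+1}$ of depth
$d_\alpha$. It is \emph{strongly converging} if, for each limit ordinal
$\lambda\le\gamma$, we have $s_\alpha \longrightarrow s_\lambda$ in the metric
and $d_\alpha \longrightarrow \infty$ as $\alpha$ approaches $\lambda$ from
below. We then write $s_0 \to^\infty s_\gamma$.
\end{definition}

\subsection{The coinductive presentation}

The \emph{lifting} $\lift X$ of a relation $X$ on terms relates
$\rr(s_1,\dots,s_k)$ to $\rr(t_1,\dots,t_k)$ whenever $s_i \mathrel X t_i$ for
all $i$. Lifting is monotone, and unique decomposition gives
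\begin{equation}\label{eq:lift}
  \lift{\Id} = \Id, \qquad\qquad
  \lift X \then \lift Y \subseteq \lift{X \then Y}.
\end{equation}

\begin{definition}\label{def:R}
The relations $R_\gamma$ are defined by recursion on $\gamma<\omega_1$. Let
\[
  C_\gamma := \Bigl(\step \cup \bigcup_{\delta<\gamma}\lift{R_\delta}\Bigr)^*.
\]
Then $s \mathrel{R_\gamma} t$ holds if it has a valid, possibly infinite,
derivation by the rules
\[
  \frac{s \mathrel{C_\gamma} s' \qquad s' \mathrel{\lift{R_\gamma}} t}
       {s \mathrel{R_\gamma} t}\;(\mathsf{split})
  \qquad\qquad
  \frac{s_1 \mathrel{R_\gamma} t_1 \quad\cdots\quad s_k \mathrel{R_\gamma} t_k}
       {\rr(s_1,\dots,s_k) \mathrel{\lift{R_\gamma}} \rr(t_1,\dots,t_k)}
       \;(\mathsf{lift}_\rr).
\]
The $i$th premise of $(\mathsf{lift}_\rr)$ is coinductive exactly when the
$i$th premise of $\rr$ is. A derivation is \emph{valid} if each of its
infinite branches passes through infinitely many coinductive premises.
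\end{definition}

In \cite{CS26}, $R_\gamma$ and $\lift{R_\gamma}$ are written
$\to^\infty_\gamma$ and $\rightharpoondown^\infty_\gamma$, and $C_\gamma$ is
the union over $m$ of the relations $\rightsquigarrow_{\gamma,m}$. Since
$C_0\subseteq C_\gamma$, relabelling a derivation shows that
$R_0\subseteq R_\gamma$. Looking at the last rule of a derivation shows that
\begin{equation}\label{eq:unfold}
  R_\gamma = C_\gamma \then \lift{R_\gamma}.
\end{equation}

\section{A short proof of the generic compression lemma}
\label{sec:compression}

We first state the coinduction principle for compressed rewriting, and then
prove the characterisation. Two first-order illustrations close the section.

\subsection{Compressed rewriting and its coinduction principle}

\begin{definition}\label{def:W}
\emph{Compressed rewriting} is the relation $W := R_0$, written $\to^\omega$
in \cite{CS26}. We say that $\to$ has the \emph{compression property} if
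$\bigcup_{\gamma<\omega_1} R_\gamma = W$.
\end{definition}

The union on the left is the coinductive presentation of $\to^\infty$. The
property can also be phrased as $\seqs = W$, and Theorem~\ref{thm:sequences}
covers that phrasing. For $\gamma=0$, equation~\eqref{eq:unfold} reads
$W = \steps \then \lift W$, and in particular $\steps \then W = W$.

The next lemma says that $W$ is the greatest solution of this equation. Its
proof is the validity argument of \cite[\S~3.2]{CS26}.

\begin{lemma}[coinduction]\label{lem:coind}
If $X \subseteq \steps \then \lift X$, then $X \subseteq W$. In particular
$W$ is reflexive.
\end{lemma}

\begin{proof}
If $s \mathrel X t = \rr(t_1,\dots,t_k)$, choose
$s \to^* \rr(s_1,\dots,s_k)$ with $s_i \mathrel X t_i$ for all $i$. Apply
$(\mathsf{split})$ and $(\mathsf{lift}_\rr)$, and continue with the pairs
$(s_i,t_i)$. An infinite branch of the resulting derivation follows an
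infinite branch of $t$, with the same coinductive premises. As $t$ is a term,
the derivation is valid. For reflexivity, take $X=\Id$.
\end{proof}

\subsection{The characterisation of the compression property}

\begin{theorem}\label{thm:main}
Consider the following properties of $\to$, where $\propP_0$ is understood to
be true:
\begin{align*}
  \propP_\delta :&\quad C_\delta \subseteq
     \bigcup_{\epsilon<\delta} \bigl(\steps \then (\lift{R_\epsilon})^*\bigr)
     \qquad (\delta>0),\\
  \propQ :&\quad \text{for every $\delta$, if $\propP_\delta$ holds then }
     R_\delta \then \step \subseteq \steps \then R_\delta,\\
  \propA :&\quad W \then \step \subseteq W.
\end{align*}
The compression property, $\propQ$ and $\propA$ are equivalent.
\end{theorem}

The equivalence of the first two is the main theorem of \cite[\S~3.2]{CS26},
and $\propA$ is appendability in the sense of \cite{Cza20}. The formula
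printed in \cite{CS26} for $\propP_\delta$ would, for $\delta=0$, ask for an
ordinal $\epsilon<0$. The proof given there treats $\propP_0$ as true, and
Section~\ref{ssec:example} shows that this is the only correct reading.

All the work is done by the following lemma.

\begin{lemma}[absorption]\label{lem:absorb}
Assume $\propA$. Let $(X_\gamma)$ be relations, indexed by an initial segment
of the ordinals, such that for each $\gamma$
\begin{equation}\label{eq:star}
  X_\gamma \subseteq
  \Bigl(\step \cup \bigcup_{\delta<\gamma} X_\delta\Bigr)^* \then \lift{X_\gamma}.
  \tag{$\star$}
\end{equation}
Then $W \then X_\gamma \subseteq W$ for each $\gamma$, and hence
$X_\gamma\subseteq W$.
\end{lemma}

\begin{proof}
We argue by induction on $\gamma$. Put
$Y := \step \cup \bigcup_{\delta<\gamma} X_\delta$. By $\propA$ and the
induction hypothesis, $W \then Y \subseteq W$, so $W \then Y^* \subseteq W$.
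Using in turn \eqref{eq:star}, this inclusion, \eqref{eq:unfold} and
\eqref{eq:lift}, we get
\[
  W \then X_\gamma
  \;\subseteq\; W \then Y^* \then \lift{X_\gamma}
  \;\subseteq\; W \then \lift{X_\gamma}
  \;\subseteq\; \steps \then \lift W \then \lift{X_\gamma}
  \;\subseteq\; \steps \then \lift{W \then X_\gamma}.
\]
Lemma~\ref{lem:coind} gives $W \then X_\gamma \subseteq W$. Since $W$ is
reflexive, $X_\gamma \subseteq W$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{$\propA$ implies compression and $\propQ$.}
As $C_\delta$ is reflexive, \eqref{eq:unfold} gives
$\lift{R_\delta}\subseteq R_\delta$. So by \eqref{eq:unfold} again, the family
$(R_\gamma)$ satisfies \eqref{eq:star}. Lemma~\ref{lem:absorb} yields
$R_\gamma \subseteq W$, hence $R_\gamma = W$, for all $\gamma$. This is
compression, and it turns the conclusion of each instance of $\propQ$ into
$\propA$.

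\emph{$\propQ$ implies $\propA$.}
Take $\delta=0$ and recall that $\steps\then W = W$.

\emph{Compression implies $\propA$.}
The relation $\lift{R_1}$ is reflexive because $R_1 \supseteq W$ is. Therefore
\[
  W \then \step \;=\; \steps \then \lift{R_0} \then \step
  \;\subseteq\; C_1 \;\subseteq\; C_1 \then \lift{R_1}
  \;=\; R_1 \;\subseteq\; W. \qedhere
\]
\end{proof}

The factor $W$ on the left is what makes the proof short. A coinduction on
$X_\gamma$ alone gets stuck: compressing the prefix $Y^*$ leaves unfinished
work in the arguments, in front of $X_\gamma$. In \cite{CS26} this work is
merged into $X_\gamma$ by a transitivity lemma with ordinal bounds, and in
\cite{Cza20} it is postponed to a second pass. Here it is simply carried
along, since it is again of the form $W$.

The preparatory lemmas of \cite{Cza20} are in fact the first two levels of
Lemma~\ref{lem:absorb}. Taking $X_0=W$ gives the transitivity of $W$. Taking
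next for $X_1$ the greatest solution of $X = W^* \then \lift X$ gives the
collapse of $\to^{2\infty}$.

\subsection{Application to left-linear first-order rewriting}

To obtain compression for a given system, it remains to check $\propA$, which
involves neither ordinals nor the properties $\propP_\delta$. We illustrate
this with the usual matching argument (see \cite{EHHPS18,CS26}).

First-order terms have a single sort, variables are nullary rules, and all
premises are coinductive. A rewrite rule is a pair $(l,r)$ of terms where $l$
is not a variable and contains all the variables of $r$. Its root steps are
$\sigma l \to \sigma r$, for all substitutions $\sigma$.

\begin{corollary}[\cite{KKSV95}]
A first-order system whose left-hand sides are finite and repeat no variable
has the compression property.
\end{corollary}

\begin{proof}
Let $s \mathrel W t \to t'$. We prove $s \mathrel W t'$ by induction on the
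step. Suppose it rewrites the argument $t_i$ of $t=\rr(t_1,\dots,t_k)$ to
$t_i'$. We have $s \to^* \rr(s_1,\dots,s_k)$ with $s_j \mathrel W t_j$ for all
$j$, and $s_i \mathrel W t_i'$ by induction. Thus $s \mathrel W t'$.

Otherwise $t=\sigma l$ and $t'=\sigma r$. Unfold $W = \steps\then\lift W$ at
the finitely many non-variable positions of $l$, starting from the root. This
gives $s \to^* \tau l$ with $\tau(x) \mathrel W \sigma(x)$ for each variable
$x$ of $l$, where $\tau$ is well defined because no variable is repeated. Let
$X$ consist of $W$ and of the pairs $(\tau u,\sigma u)$ where all variables of
$u$ occur in $l$. Then $X \subseteq \steps\then\lift X$, so
$\tau r \mathrel W \sigma r$ by Lemma~\ref{lem:coind}. Since
$s \to^* \tau l \to \tau r$, we conclude that $s \mathrel W t'$.
\end{proof}

\subsection{An example without left-linearity}
\label{ssec:example}

The following standard system, which goes back to \cite{DKP91}, shows why
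$\propP_0$ must be read as true:
\[
  a \to g(a), \qquad b \to g(b), \qquad f(x,x) \to c.
\]
Let $g^\omega := g(g(\dots))$. Then
$f(a,b) \mathrel{\lift W} f(g^\omega,g^\omega) \to c$, so that
$f(a,b) \mathrel{C_\delta} c$ and $f(a,b) \mathrel{R_\delta} c$ for all
$\delta>0$. However, every finite reduct of $f(a,b)$ has the form
$f(g^m(a),g^n(b))$, and lifted relations preserve the root symbol. Hence
$f(a,b) \mathrel W c$ fails, and so does $\propP_\delta$ for every $\delta>0$.
If $\propP_0$ were false as well, $\propQ$ would hold vacuously in a system
without compression.

\section{Compressing strongly converging sequences}
\label{sec:sequences}

We now turn to compression as a statement about $\to^\infty$. It could be
deduced from Theorem~\ref{thm:main} and the equality
$\seqs=\bigcup_\gamma R_\gamma$ of \cite{EHHPS18,CS26}. We do not need this
equality, because sequences satisfy \eqref{eq:star} themselves.

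\begin{theorem}\label{thm:sequences}
The following are equivalent to $\propA$, and hence to $\propQ$:
\begin{enumerate}
\item $\seqs = W$;
\item for every strongly converging sequence, there is one of length at most
  $\omega$ with the same source and target.
\end{enumerate}
\end{theorem}

To avoid reindexing, we allow \emph{idle} steps, which leave the term
unchanged and have depth $\infty$. Write $s \mathrel{S_\gamma} t$ if there is
a strongly converging sequence of length $\gamma$ from $s$ to $t$, possibly
with idle steps. Each $S_\gamma$ is reflexive, and
$\seqs \subseteq \bigcup_\gamma S_\gamma$. The two lemmas below are standard
in substance \cite{EP13,EHHPS18,Cza20}. We prove them for mixed terms.

\begin{lemma}\label{lem:tail}
If $\gamma$ is a limit ordinal, then
$S_\gamma \subseteq \bigcup_{\beta<\gamma} (S_\beta \then \lift{S_\gamma})$.
\end{lemma}

\begin{proof}
Let $(s_\alpha)_{\alpha\le\gamma}$ be strongly converging. Choose
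$\beta<\gamma$ such that $d_\alpha\ge1$ and $\dist(s_\alpha,s_\gamma)\le 1/2$
whenever $\beta\le\alpha<\gamma$. From $\beta$ on, all terms have the same
root rule and no step occurs at the root.

For each premise $i$ of this rule, consider the terms
$s_{\max(\alpha,\beta)}|_i$ for $\alpha\le\gamma$. Consecutive terms are
related by a step or an idle step. Passing to the $i$th argument lowers depths
by at most one and at most doubles distances, so this sequence is strongly
converging. Thus
$s_0 \mathrel{S_\beta} s_\beta \mathrel{\lift{S_\gamma}} s_\gamma$.
\end{proof}

\begin{lemma}\label{lem:omega}
We have $s \mathrel W t$ if and only if some strongly converging sequence of
length at most $\omega$, without idle steps, leads from $s$ to $t$.
\end{lemma}

\begin{proof}
Such a sequence, extended with idle steps if it is finite, witnesses
$s \mathrel{S_\omega} t$. Lemma~\ref{lem:tail} gives
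$S_\omega \subseteq \steps \then \lift{S_\omega}$, so $S_\omega\subseteq W$ by
Lemma~\ref{lem:coind}.

Conversely, let $s \mathrel W t$. We build
$s=u_0 \to^* u_1 \to^* \cdots$ so that $u_n$ has the same rules as $t$ at
positions of length less than $n$, and $u_n|_p \mathrel W t|_p$ at each
position $p$ of length $n$. Given $u_n$, at each of these finitely many
positions we have $u_n|_p \to^* v_p \mathrel{\lift W} t|_p$ for some $v_p$.
Performing these reductions in place yields $u_{n+1}$.

Fix $d$. By K\H{o}nig's lemma, $t$ has finitely many positions of depth less
than $d$. Let $N$ exceed all their lengths. From $u_N$ on, all terms agree
with $t$ at positions of length less than $N$, and all steps occur inside
subterms at positions of length $N$. These positions have depth at least $d$.
So the steps have depth at least $d$, and the terms lie within $2^{-d}$ of
$t$. If the whole sequence is infinite, it therefore converges strongly to
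$t$. If it is finite, its last term is at distance $0$ from $t$, and equals
$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
By Lemma~\ref{lem:omega} we have $W\subseteq\seqs$, and the two items are
equivalent. They imply $\propA$, since a step can be appended to any strongly
converging sequence.

Conversely, assume $\propA$. The family $(S_\gamma)$ satisfies
\eqref{eq:star}. At limit ordinals this is Lemma~\ref{lem:tail}. At the other
ordinals it follows from $S_0=\Id$, from
$S_{\beta+1}\subseteq S_\beta\then(\step\cup\Id)$, and from the reflexivity of
$\lift{S_\gamma}$. By Lemma~\ref{lem:absorb},
$\seqs\subseteq\bigcup_\gamma S_\gamma\subseteq W$.
\end{proof}

\section{Conclusion and further work}
\label{sec:conclusion}

We have obtained:
\begin{enumerate}
\item a proof of the characterisation of \cite{CS26}, in its full generality,
  by one induction whose step is one application of coinduction;
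\item the reduction of $\propQ$ to its instance at $0$, so that the
  verifications made in \cite{CS26} for the $\lambda$-calculi and for
  $\mu\mathsf{MALL}^\infty$ are only needed at that ordinal;
\item the same characterisation for strongly converging sequences, from the
  same lemma.
\end{enumerate}

The proof of Lemma~\ref{lem:absorb} uses ordinals only as a well-founded
order, and uses terms only through \eqref{eq:lift} and the fixed point
description of $W$. It thus seems a convenient starting point for a
formalisation, and for the question raised in \cite{CS26} of whether
compression of derivations is computable. We leave both to future work.

\begin{thebibliography}{10}

\bibitem{CS26}
R.~Cerda and A.~Saurin.
Compression for coinductive rewriting and the cut-elimination of
non-wellfounded proofs.
In \emph{MFCS 2026}, LIPIcs 386, 2026.
doi:10.4230/LIPIcs.MFCS.2026.21. Long version: arXiv:2510.08420.

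\bibitem{Cza20}
\L.~Czajka.
A new coinductive confluence proof for infinitary lambda calculus.
\emph{Logical Methods in Computer Science}, 16(1:31), 2020.

\bibitem{DKP91}
N.~Dershowitz, S.~Kaplan, and D.~A. Plaisted.
Rewrite, rewrite, rewrite, rewrite, rewrite, \dots
\emph{Theoretical Computer Science}, 83(1):71--96, 1991.

\bibitem{EHHPS18}
J.~Endrullis, H.~H. Hansen, D.~Hendriks, A.~Polonsky, and A.~Silva.
Coinductive foundations of infinitary rewriting and infinitary equational
logic.
\emph{Logical Methods in Computer Science}, 14(1:3), 2018.

\bibitem{EP13}
J.~Endrullis and A.~Polonsky.
Infinitary rewriting coinductively.
In \emph{TYPES 2011}, pages 16--27, 2013.

\bibitem{KKSV95}
R.~Kennaway, J.~W. Klop, R.~Sleep, and F.-J. de~Vries.
Transfinite reductions in orthogonal term rewriting systems.
\emph{Information and Computation}, 119(1):18--38, 1995.

\bibitem{KKSV97}
R.~Kennaway, J.~W. Klop, R.~Sleep, and F.-J. de~Vries.
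Infinitary lambda calculus.
\emph{Theoretical Computer Science}, 175(1):93--125, 1997.

\bibitem{KS11}
J.~Ketema and J.~G. Simonsen.
Infinitary combinatory reduction systems.
\emph{Information and Computation}, 209(6):893--926, 2011.

\bibitem{Sau23}
A.~Saurin.
A linear perspective on cut-elimination for non-wellfounded sequent calculi
with least and greatest fixed-points.
In \emph{TABLEAUX 2023}, pages 203--222, 2023.

\bibitem{Terese}
Terese.
\emph{Term Rewriting Systems}, chapter~12.
Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
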